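\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\ptl}{\partial}
\begin{document}

\begin{center}
{\Large\bf Elimination of Variables by Simple Reflections\\[4pt]
and Singular Vectors in Verma Modules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The singular vectors in a Verma module of $sl(n,\C)$ are the weighted polynomial solutions of a system of partial differential equations. Xu proved that the solutions of this system in truncated power series are spanned by the orbit of the constant $1$ under an action of $S_n$. We give a short proof. We order the variables so that each in turn is either absent from a given weighted solution or removed from it by one simple reflection. The proof needs no leading terms, determinants or central characters, and it applies to every highest weight and to series without any truncation.
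\end{abstract}

\section{Introduction}

A homomorphism between Verma modules is determined by a {\it singular vector}, that is, a nonzero weight vector killed by all positive root vectors. Verma [V] showed that a Verma module has at most one singular vector of each weight, up to a scalar. The weights that occur were determined by him and by Bernstein, Gel'fand and Gel'fand [BGG]. Malikov, Feigin and Fuchs [MFF] expressed singular vectors as products of complex powers of negative simple root vectors.

For $sl(n,\C)$, Xu [Xu] realized these powers as operators on a space $\A_1$ of truncated power series and built an action of $S_n$ from them. His main result [Xu, Theorem 3.1] says that the series $\sigma(1)$, $\sigma\in S_n$, span the solutions in $\A_1$ of the differential equations for singular vectors. His proof first solves all the equations but one, by means of an ansatz, a filtration and a determinant. It then extracts an indicial equation from the remaining one and passes to $sl(n-1,\C)$. Xiao computed $\sigma(1)$ for reflections $\sigma$ in [Xi1], and extended the theorem to all semisimple Lie algebras in [Xi2] by another method. He first shows that each weight carries at most one solution, using leading terms and the rank of a matrix of structure constants. Which weights occur is then a second question.

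In this paper, we prove Xu's theorem without solving the system and without first studying multiplicities or weights. We start from an arbitrary weighted solution $z$ and go through the variables in the order
$$x_{n,1},\dots,x_{3,1},x_{2,1};\quad x_{n,2},\dots,x_{3,2};\quad\dots;\quad x_{n,n-1}.$$
If $x_{i+1,j}$ is the first one that occurs in $z$, then neither it nor any earlier one occurs in $\sigma_i(z)$. So at most $n(n-1)/2$ simple reflections turn $z$ into a constant, and the theorem follows. The elimination step is read off from two consecutive rows of a triangular system satisfied by the first derivatives of $z$. The multiplicity bound and the restriction on the weights, the latter usually derived from Harish-Chandra's theorem, come out as a corollary. Unlike that of [Xi2], the argument is specific to $sl(n,\C)$.

The preliminary material is essentially known, and we prove it so that the paper rests only on the Poincar\'e--Birkhoff--Witt theorem. The operators $\sigma_i$ and Theorem 2.3 are due to [Xu], and interpolation in the exponent is used in [Xu] and [Xi2]. Formulas (2.11) and (3.1) have counterparts for the principal series of $SL(n,\C)$ in the work of Derkachov and Manashov [DM, Sections 2.2 and 3.2] on the Yang--Baxter equation. We obtain Verma's identity (2.13) from a commuting family of operators, as Isaev [I] obtains the star-triangle relation. What we believe to be new is the elimination argument.

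Section 2 sets up the equations and the action of $S_n$. Section 3 contains the proof of the theorem.

\section{The Equations and the Action of $S_n$}

In this section, we realize a Verma module by differential operators, let these operators act on formal series, and construct the solutions $\sigma(1)$.

Let $\N=\{0,1,2,\dots\}$, let $E_{p,q}$ be the matrix units, and put $h_i=E_{i,i}-E_{i+1,i+1}$. Fix a weight $\lambda$ of $sl(n,\C)$, write $\lambda_i=\lambda(h_i)$, and choose $\ell\in\C^n$ with $\ell_i-\ell_{i+1}=\lambda_i+1$. We regard the Verma module $M_\lambda$ as a $gl(n,\C)$-module whose highest-weight vector satisfies $E_{i,i}v_\lambda=(\ell_i+i-1)v_\lambda$. As in [Xu], we identify $M_\lambda$ with $\A=\C[x_{p,q}\mid 1\le q<p\le n]$ by
$$E_{2,1}^{\alpha_{2,1}}E_{3,1}^{\alpha_{3,1}}E_{3,2}^{\alpha_{3,2}}\cdots E_{n,1}^{\alpha_{n,1}}\cdots E_{n,n-1}^{\alpha_{n,n-1}}v_\lambda\ \longleftrightarrow\ x^\alpha=\prod_{q<p}x_{p,q}^{\alpha_{p,q}}.\eqno(2.1)$$
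Write $\ptl_{p,q}=\ptl/\ptl x_{p,q}$ and set
$$D_1=1,\qquad D_p=\ptl_{p,1}\quad\mbox{for }2\le p\le n.\eqno(2.2)$$
The polynomials free of $x_{2,1},\dots,x_{n,1}$ form a Verma module $\A'$ of the subalgebra $gl(n-1,\C)$ spanned by the $E_{p,q}$ with $p,q\ge2$. We denote its operators by $E'_{p,q}$ and extend them to $\A$ linearly over $\C[x_{2,1},\dots,x_{n,1}]$.

\medskip
{\bf Lemma 2.1}. {\it For $2\le p,q\le n$, the following hold on $\A$:}
$$E_{p,1}=x_{p,1},\qquad E_{p,q}=E'_{p,q}+x_{p,1}D_q,\eqno(2.3)$$
$$E_{1,1}=\ell_1-\sum_{r=2}^nx_{r,1}D_r,\qquad E_{1,p}=\ell_1D_p-\sum_{r=2}^nE_{r,p}D_r.\eqno(2.4)$$

{\it Proof}. In (2.1), $E_{p,1}$ commutes with every factor to its left. This gives the first formula. The other three hold on $\A'$. Indeed, $E_{1,1}$ commutes with $gl(n-1,\C)$, so it acts on $\A'$ as $\ell_1$. The span of $E_{1,2},\dots,E_{1,n}$ kills $v_\lambda$ and is normalized by $gl(n-1,\C)$, so it kills $\A'$.

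It remains to compare commutators with $x_{s,1}=E_{s,1}$ for $s\ge2$. Taking the three formulas in order, we get on both sides
$$\delta_{q,s}x_{p,1},\qquad -x_{s,1},\qquad \delta_{p,s}E_{1,1}-E_{s,p},$$
respectively. $\Box$

\medskip
By induction on $n$, the lemma shows that every $E_{p,q}$ acts as a differential operator with polynomial coefficients. In particular, it gives
$$E_{i,i}=\ell_i+i-1+\sum_{j<i}x_{i,j}\ptl_{i,j}-\sum_{j>i}x_{j,i}\ptl_{j,i},\qquad
\eta_i:=E_{i+1,i}=x_{i+1,i}+\sum_{j<i}x_{i+1,j}\ptl_{i,j},\eqno(2.5)$$
and
\begin{align*}
d_i:=E_{i,i+1}={}&\Big(\lambda_i-\sum_{j>i}x_{j,i}\ptl_{j,i}+\sum_{j>i+1}x_{j,i+1}\ptl_{j,i+1}\Big)\ptl_{i+1,i}\\
&+\sum_{j<i}x_{i,j}\ptl_{i+1,j}-\sum_{j>i+1}x_{j,i+1}\ptl_{j,i}.
\end{align*}
By a {\it solution} we always mean a solution of the system
$$d_1(z)=d_2(z)=\cdots=d_{n-1}(z)=0,\eqno(2.6)$$
which is the system (2.27) of [Xu].

From now on, the exponents $\alpha_{i+1,i}$ of a monomial $x^\alpha$ may be any complex numbers, while the other exponents stay in $\N$. Let $\hA$ be the space of all formal linear combinations of such monomials, finite or not. A differential operator with polynomial coefficients acts on $\hA$ and is determined by its action on $\A$. Hence $\hA$ is a $gl(n,\C)$-module on which (2.3)--(2.5) hold. Xu's space of {\it truncated power series} is the subspace $\A_1$ spanned by the series
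$$\sum_{\vec j\in\N^{n-1}}f_{\vec j}\;x_{2,1}^{a_1-j_1}\cdots x_{n,n-1}^{a_{n-1}-j_{n-1}},\qquad a_i\in\C,\quad f_{\vec j}\in\C[x_{p,q}\mid p-q\ge2].$$

For $m\in\C^n$ with $\sum m_i=\sum\ell_i$, define
$$V_m=\{f\in\hA\mid E_{i,i}f=(m_i+i-1)f\mbox{ for all }i\}.\eqno(2.7)$$
These are the weight spaces of $sl(n,\C)$ in $\hA$, and their nonzero elements are called {\it weighted}. Thus $1\in V_\ell$, and the singular vectors of $M_\lambda$ are the weighted polynomial solutions. By (2.5), $x^\alpha$ lies in $V_m$ if and only if
$$\sum_{q\le i<p}\alpha_{p,q}=\sum_{k\le i}(\ell_k-m_k)\qquad\mbox{for }1\le i<n.$$
It follows that $\hA=\prod_mV_m$ and that each $V_m$ is contained in $\A_1$.

For $a\in\C$, put
$$\eta_i^a=\sum_{k=0}^\infty\binom ak x_{i+1,i}^{a-k}\Big(\sum_{j<i}x_{i+1,j}\ptl_{i,j}\Big)^k.\eqno(2.8)$$
Call $\sum_{q<p}(p-q-1)\alpha_{p,q}\in\N$ the {\it depth} of $x^\alpha$. The $k$th term of (2.8) raises the depth by $k$. So $\eta_i^a$ is defined on $\hA$, and each coefficient of $\eta_i^af$ involves only finitely many coefficients of $f$. Since $x_{i+1,i}$ commutes with the inner sum, $\eta_i^a$ is the usual power for $a\in\N$, and $\eta_i^a\eta_i^b=\eta_i^{a+b}$ for all $a,b\in\C$.

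\medskip
{\bf Lemma 2.2}. {\it For $a,b\in\C$, the following hold on $\hA$:}
\begin{align}
[E_{j,j},\eta_i^a]&=a(\delta_{j,i+1}-\delta_{j,i})\eta_i^a,\tag{2.9}\\
[d_j,\eta_i^a]&=a\,\delta_{j,i}\,\eta_i^{a-1}(h_i+1-a),\tag{2.10}\\
[D_q,\eta_i^a]&=a\,\delta_{q,i+1}\,\eta_i^{a-1}D_i,\tag{2.11}\\
\eta_i^a\eta_j^b&=\eta_j^b\eta_i^a\qquad(|i-j|\ge2),\tag{2.12}\\
\eta_i^a\eta_{i+1}^{a+b}\eta_i^b&=\eta_{i+1}^b\eta_i^{a+b}\eta_{i+1}^a.\tag{2.13}
\end{align}

{\it Proof}. Suppose first that $a,b\in\N$. Then (2.9)--(2.12) follow by induction from the brackets of $gl(n,\C)$ and from $[D_q,\eta_i]=\delta_{q,i+1}D_i$, which is clear from (2.3). For (2.13), let $A=\eta_i$ and $B=\eta_{i+1}$. Both commute with $C=[B,A]=E_{i+2,i}$, so
$$A^aB^a=\prod_{k=0}^{a-1}(AB-kC),\qquad B^bA^b=\prod_{k=1}^{b}(AB+kC).$$
These two operators commute with each other, and that is (2.13).

For complex $a,b$, it suffices to test each identity on a monomial $x^\alpha$. Each side gives a series $u\sum_\gamma P_\gamma(a,b)x^{\alpha+\gamma}$ over integer vectors $\gamma$. Here $u$ is $x_{i+1,i}^a$ in (2.9)--(2.11), $x_{i+1,i}^ax_{j+1,j}^b$ in (2.12), and $(x_{i+1,i}x_{i+2,i+1})^{a+b}$ in (2.13). For fixed $\gamma$, the depth bounds the contributing indices $k$ in (2.8) independently of $a$ and $b$, so $P_\gamma$ is a polynomial. The polynomials on the two sides agree on $\N^2$, hence everywhere. $\Box$

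\medskip
Let $S_n$ act on $\C^n$ by permuting coordinates, and let $\sigma_i$ be the transposition $(i,i+1)$. Define
$$\sigma_i(f)=\eta_i^{m_i-m_{i+1}}f\qquad\mbox{for }f\in V_m.\eqno(2.14)$$
The exponent is the eigenvalue of $h_i+1$ on $f$, so this agrees with [Xu, (2.58)]. By (2.9), $\sigma_i$ maps $V_m$ to $V_{\sigma_im}$. We extend it to $\hA=\prod_mV_m$ componentwise.

\medskip
{\bf Theorem 2.3}. {\it Formula (2.14) defines a representation of $S_n$ on $\hA$ that takes weighted solutions to weighted solutions. In particular, $\sigma(1)\in V_{\sigma\ell}\subset\A_1$ is a weighted solution for every $\sigma\in S_n$.}

{\it Proof}. On $V_m$ we have $\sigma_i^2=\eta_i^{m_{i+1}-m_i}\eta_i^{m_i-m_{i+1}}=1$. The relation $\sigma_i\sigma_j=\sigma_j\sigma_i$ for $|i-j|\ge2$ follows from (2.12). The relation $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$ is (2.13) with $a=m_{i+1}-m_{i+2}$ and $b=m_i-m_{i+1}$. Finally, the right side of (2.10) vanishes on $V_m$ when $a=m_i-m_{i+1}$, so $\sigma_i$ takes solutions in $V_m$ to solutions. $\Box$

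\medskip
The representation preserves the span of the weighted series. It does not preserve all of $\A_1$, on which it is stated in [Xu]: for $n=2$, $\sigma_1$ sends $\sum_{k\ge0}x_{2,1}^{-k}$ to $\sum_{k\ge0}x_{2,1}^{\lambda_1+1+k}$. This is why we work in $\hA$. The series $\sigma(1)$ are the same as in [Xu].

\section{Completeness}

We now show that Theorem 2.3 accounts for all the solutions.

\medskip
{\bf Theorem 3.1}. {\it Let $\lambda$ be any weight. Every weighted solution of (2.6) is a scalar multiple of some $\sigma(1)$ with $\sigma\in S_n$. These series span the solution space in $\hA$, and hence also in $\A_1$. Up to scalars, the singular vectors of $M_\lambda$ are the $\sigma(1)$ that are polynomials, and there are exactly $n!$ of them if $\lambda$ is dominant integral.}

{\it Proof}. Let $z\in V_m$ be a solution. Since $D_1=1$ and $E_{q,1}=x_{q,1}$ for $q\geq 2$, the two formulas (2.4) say that
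$$\sum_{q=1}^nE_{q,p}D_q=\ell_1D_p\qquad\mbox{for }1\le p\le n.\eqno(3.1)$$
Apply this to $z$. We have $E_{q,p}z=0$ for $q<p$, because the $d_i$ generate these root vectors. By (2.3), $E_{q,p}D_q=D_qE_{q,p}-D_p$ for $2\le q\le p$. So the terms with $q\le p$ add up to $D_pE_{p,p}z-(p-1)D_pz=m_pD_pz$, and we obtain the triangular system
$$(m_p-\ell_1)D_pz+\sum_{q>p}E_{q,p}D_qz=0\qquad\mbox{for }1\le p\le n.\eqno(3.2)$$

\medskip
{\bf Claim}. {\it Let $1\le i<n$. If $D_qz=0$ for all $q>i+1$ and $D_{i+1}z\ne0$, then $D_q\sigma_i(z)=0$ for all $q>i$.}

\medskip
Put $a=m_i-m_{i+1}$. Equation (3.2) with $p=i+1$ gives $m_{i+1}=\ell_1$. With $p=i$, it therefore reads $aD_iz+\eta_iD_{i+1}z=0$. By (2.11),
$$D_{i+1}\sigma_i(z)=D_{i+1}\eta_i^az=\eta_i^{a-1}\big(\eta_iD_{i+1}z+aD_iz\big)=0,\eqno(3.3)$$
and $D_q\sigma_i(z)=\eta_i^aD_qz=0$ for $q>i+1$. This proves the Claim.

\medskip
We show by induction on $n$ that some element of $S_n$ takes $z$ to a constant. For $n=1$ there are no variables. For $n>1$, go through $i=n-1,\dots,1$, and replace the current solution by its image under $\sigma_i$ whenever $D_{i+1}$ does not kill it. By the Claim, the resulting solution $z'$ is killed by $D_2,\dots,D_n$, so it is free of $x_{2,1},\dots,x_{n,1}$. On series free of these variables, (2.3) and (2.8) show that the operators $d_i$, $h_i$ and $\sigma_i$ with $i\ge2$ are those attached to the Verma module $\A'$ of $gl(n-1,\C)$. By induction, a word in $\sigma_2,\dots,\sigma_{n-1}$ takes $z'$ to a constant $c$. Inverting the permutations used, we get $z=c\,\sigma(1)$ for some $\sigma\in S_n$.

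Now take any solution in $\hA$. Each $d_i$ shifts all weights by the same root, so the components of the solution in the spaces $V_m$ are solutions. Each is a multiple of some $\sigma(1)\in V_{\sigma\ell}$, and so only finitely many are nonzero. This proves the spanning statement. The description of the singular vectors follows, since they are the weighted polynomial solutions.

Finally, let $\lambda$ be dominant integral. We may take $\ell_1>\cdots>\ell_n$ to be integers. The $n!$ vectors $\sigma\ell$ are distinct, so the nonzero series $\sigma(1)$ have distinct weights. Sort $\sigma\ell$ into decreasing order by interchanging adjacent entries that are out of order, and then reverse the steps. This writes $\sigma$ as a product of transpositions $\sigma_i$, each applied to a vector $m$ with $m_i>m_{i+1}$. All the exponents (2.14) used to compute $\sigma(1)$ are then positive integers, so $\sigma(1)$ is a polynomial. $\Box$

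\medskip
For polynomial solutions, the following consequence contains Verma's bound on the multiplicity of a singular vector.

\medskip
{\bf Corollary 3.2}. {\it The space of solutions in $V_m$ has dimension one if $m$ is a rearrangement of $\ell$, and is zero otherwise. Thus the dimension of the whole solution space is the number of distinct rearrangements of $\ell$.}

{\it Proof}. By Theorem 3.1, it suffices to show that the stabilizer of $\ell$ in $S_n$ fixes the series $1$. This stabilizer is generated by the transpositions it contains. Write such a transposition as $w^{-1}\sigma_iw$ with $w\in S_n$. Then $\sigma_i$ fixes $w\ell$, so it acts on $V_{w\ell}$ as $\eta_i^0=1$. Hence $w^{-1}\sigma_iw(1)=1$. $\Box$

\bigskip
\noindent{\Large\bf References}

\begin{description}

\item[{[BGG]}] I. N. Bernstein, I. M. Gel'fand and S. I. Gel'fand, Structure of representations generated by vectors of highest weight, {\it Funct. Anal. Appl.} {\bf 5} (1971), 1--8.

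\item[{[DM]}] S. \'E. Derkachov and A. N. Manashov, $\mathcal R$-matrix and Baxter $\mathcal Q$-operators for the noncompact $SL(N,\C)$ invariant spin chain, {\it SIGMA} {\bf 2} (2006), Paper 084; arXiv:nlin/0612003.

\item[{[I]}] A. P. Isaev, Lectures on quantum groups and Yang--Baxter equations, Section 5.3, arXiv:2206.08902.

\item[{[MFF]}] F. G. Malikov, B. L. Feigin and D. B. Fuchs, Singular vectors in Verma modules over Kac--Moody algebras, {\it Funktsional. Anal. i Prilozhen.} {\bf 20} (1986), no. 2, 25--37.

\item[{[V]}] D.-N. Verma, Structure of certain induced representations of complex semisimple Lie algebras, {\it Bull. Amer. Math. Soc.} {\bf 74} (1968), 160--166.

\item[{[Xi1]}] W. Xiao, Differential equations and singular vectors in Verma modules over $sl(n,\C)$, arXiv:1503.06385.

\item[{[Xi2]}] W. Xiao, Differential-operator representations of Weyl group and singular vectors in Verma modules, arXiv:1703.01098.

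\item[{[Xu]}] X. Xu, Differential-operator representations of $S_n$ and singular vectors in Verma modules, arXiv:0903.4239.

\end{description}

\end{document}
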